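\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Gaussian ratchets]{Gaussian ratchets and a characterization of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean velocity of an overdamped particle in a periodic potential, driven by a centered Gaussian process with stationary increments. Under a non-degeneracy condition and a mild regularity condition on the variance, we prove that Brownian motion is the only such process for which the velocity vanishes in every potential. For a large class of noises we show that the velocity is non-zero on an open and dense set of potentials of any given period. This class contains every non-trivial stationary Gaussian force at positive temperature, so that the ratchet principle of statistical physics holds for these forces. Finally, for a strong fractional noise in the standard two-harmonic potential, we prove that the current changes direction exactly at Hurst parameter $1/2$, as had been observed in simulations.
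\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B=(B_t)_{t\in\RR}$ be a continuous centered Gaussian process with stationary increments and $B_0=0$. For $L>0$, let $\cp_L$ be the space of smooth real $L$-periodic functions, with the $C^\infty$ topology. Given a potential $V\in\cp_L$, consider the equation
\begin{equation}\label{eq:sde}
X_t=X_0-\int_0^tV'(X_s)\,ds+B_t,\qquad t\ge0,
\end{equation}
and its mean velocity, or \emph{current},
\begin{equation}\label{eq:v}
v(V)=\lim_{t\to\infty}\frac{\mE(X_t-X_0)}{t}.
\end{equation}
Neither force in \eqref{eq:sde} has a bias, since $V'$ has zero average and $B$ has the same law as $-B$. If $B$ is a Brownian motion, then $v(V)=0$ however asymmetric $V$ may be. This is the instance of the second law of thermodynamics illustrated by the ratchet of Smoluchowski and Feynman; see \cite[Chapter 2]{R}. The subject of this paper is the converse.

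\smallskip
\noindent{\bf Problem 1.} Suppose that the noise $\dot B$ is not white. Must there be a periodic potential with $v(V)\ne0$? Is this the case for a generic potential, and in which direction does the particle move?
\smallskip

Since the work of Magnasco \cite{M}, Doering, Horsthemke and Riordan \cite{DHR}, and Millonas and Dykman \cite{MD}, the first two questions have been expected to have a positive answer. For equation \eqref{eq:sde} with an arbitrary Gaussian spectrum, this expectation is stated in \cite{MD}. It is a case of the \emph{ratchet principle}, or Curie's principle, on which the theory of Brownian motors rests (see e.g. \cite{HM} and \cite[Section 2.8]{R}). The evidence known to us is restricted in four ways.
(1) The analytic results for colored Gaussian noise are formal expansions, mostly for short or long correlation times \cite{BRH,DHR,MP,MD}.
(2) The rigorous genericity theorems of Collet and Mart\'inez \cite{CM}, which are the closest precedent of our work, concern drifts that are periodic in time or switched by a two-state Markov chain. Like the results of \cite{KUV}, they rely on a Fokker--Planck equation, and none is available for a general $B$.
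(3) For fractional Brownian motion (fBm), a current that changes sign at Hurst parameter $\frac12$ was found by Ai, He and Zhong \cite{AHZ}, but only by simulation.
(4) Nothing excludes a non-white spectrum for which all currents cancel. The ratchet principle does have exceptions in other models \cite{MRT}.

We shall answer Problem 1 without any Markov structure, under assumptions on the two functions
\[
g(t)=\tfrac12\,\mE(B_t^2),\qquad p(t)=\Var(B_t\,|\,\cf_0),\qquad\text{where }\ \cf_s=\sigma(B_r-B_{r'};\ r,r'\le s).
\]
The first assumption says that the distant future cannot be predicted accurately.

\begin{hyp}\label{h1}
There is $\eta>0$ such that $\liminf_{t\to\infty}t^{-\eta}p(t)>0$.
\end{hyp}

The second one asks for a Hurst exponent at small times and another one at large times.

\begin{hyp}\label{h2}
The limits
\[
H_0=\lim_{t\downarrow0}\frac{\log g(t)}{2\log t},\qquad H_\infty=\lim_{t\to\infty}\frac{\log g(t)}{2\log t}
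\]
exist, with $H_0\in(0,1]$ and $H_\infty\in(0,1)$.
\end{hyp}

Both hold for every fBm (by the moving average representation \cite{MV}), for the integral of an Ornstein--Uhlenbeck process, and for finite independent sums of these. They do not require the correlations to be summable or of constant sign, and $g$ need not be monotone.

Under Hypothesis \ref{h1} we will show in Proposition \ref{prop:exp} that
\begin{equation}\label{eq:exp}
v(\ep V)=\ep^3Q(V)+O(\ep^4),
\end{equation}
where $Q$ is an explicit continuous cubic form. Call the period $L$ \emph{rectifying} if $Q$ does not vanish identically on $\cp_L$. In that case $\{Q\ne0\}$ is open and dense in $\cp_L$, and each $V$ in this set satisfies $v(\ep V)\neq0$ for all small $\ep\ne0$. Our main result is the following.

\begin{theorem}\label{thm:char}
Under Hypotheses \ref{h1} and \ref{h2}, the following statements are equivalent.

\noindent (i) $B$ is a constant multiple of a standard Brownian motion.

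\noindent (ii) $v(V)=0$ for every smooth periodic potential $V$.

\noindent (iii) The periods that are not rectifying have an accumulation point in $(0,\infty)$.
\end{theorem}

For the noises that are used in applications there is no exceptional period at all.

\begin{theorem}\label{thm:all}
Under Hypothesis \ref{h1}, every period is rectifying in each of the following cases.

\noindent (i) The limit $H_0$ exists and belongs to $(0,\frac12)\cup(\frac12,1)$.

\noindent (ii) $B_t=\sqrt{2T}\,W_t+\int_0^t\xi_s\,ds$, where $T\ge0$, $W$ is a standard Brownian motion, and $\xi$ is a non-zero continuous centered stationary Gaussian process independent of $W$.
\end{theorem}

To reach potentials of any height we use a lower bound on the spectrum of the noise.

\begin{hyp}\label{h3}
There are $C>0$ and $N\in\NN$ such that every compactly supported step function $h$ satisfies
\[
\int_\RR|\hat h(\omega)|^2(1+\omega^2)^{-N}d\omega\le C\,\Var\Big(\int h\,dB\Big).
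\]
\end{hyp}

This condition implies Hypothesis \ref{h1} (see Lemma \ref{lem:dec}). It holds whenever $B$ has a non-zero independent Brownian component. It also holds for Ornstein--Uhlenbeck noise, and for fBm with Hurst parameter $H\ge\frac12$.

\begin{theorem}\label{thm:generic}
Assume Hypothesis \ref{h3}, and let $L$ be a rectifying period. Then the set $\{V\in\cp_L:\ v(V)\ne0\}$ is open and dense in $\cp_L$.
\end{theorem}

Our last result gives the direction of motion in the model of \cite{AHZ}.

\begin{theorem}\label{thm:fbm}
Let $B=\lambda B^H$, where $B^H$ is a standard fBm with Hurst parameter $H\in(0,1)$, and let $V(x)=-(\sin x+\alpha\sin2x)$ with $\alpha\in\RR$. Then
\[
v(V)=\alpha\,\kappa_H\,\lambda^{-2/H}+O(\lambda^{-3/H})\qquad\text{as }\lambda\to\infty,
\]
where the constant $\kappa_H$, given by \eqref{eq:kappa}, is strictly negative for $H<\frac12$ and strictly positive for $H>\frac12$. If $H>\frac12$ and $\alpha\ne0$, the values of $\lambda>0$ for which $v(V)=0$ are isolated.
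\end{theorem}

These statements go beyond the works quoted above in three respects.

\noindent (i) By Theorems \ref{thm:all} and \ref{thm:generic}, at any temperature $T>0$ \emph{every} non-zero continuous centered stationary Gaussian force produces a current in a generic potential. No condition is imposed on its covariance, and there is no small parameter.

\noindent (ii) The noise may have long memory or be a distribution, and it need not have a thermal part.

\noindent (iii) The noise is fixed and only the static potential varies. In \cite{CM}, genericity is with respect to the whole time-dependent or state-dependent drift.

Some questions remain open. We do not know whether Hypothesis \ref{h2} can be dropped from Theorem \ref{thm:char}, or whether exceptional periods really occur. For a pure fBm with $H<\frac12$ our results concern weak potentials (equivalently, strong noise) only. The sign in Theorem~\ref{thm:fbm} is not determined for moderate $\lambda$.

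The proofs have three ingredients.

\noindent (a) With $Y=X-B$, the displacement due to the potential is a sum of integrals $\int e^{ikY_t}e^{ikB_t}dt$, in which the weight $e^{ikY}$ depends on the noise. We expand the weight in iterated integrals until we reach a level with non-zero mean. This device is used for weighted Gaussian sums in \cite{LT}, and formal series of the same type appear for quantum ratchets in \cite{SV}. Here the remainder is bounded by conditioning, uniformly in time.

\noindent (b) The main difficulty is to prove that $Q\not\equiv0$ when $g$ is unknown. We let a long wave of the potential interact with two short ones. The corresponding coefficient of $Q$ compares two effective inverse temperatures, one for each scale. We show that their equality at all scales is the equality case of a rearrangement inequality, and forces $g$ to be linear.

\noindent (c) Genericity follows from analyticity and one non-zero Taylor coefficient, as in \cite{CM}. To obtain analyticity we split off a random walk from $B$, condition on the rest, and use uniform contraction in the manner of Ruelle \cite{Ru}.

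Section \ref{sec:weak} establishes \eqref{eq:exp}. Theorems \ref{thm:char} and \ref{thm:all} are proved in Section \ref{sec:char}, Theorem~\ref{thm:generic} in Section \ref{sec:gen}, and Theorem \ref{thm:fbm} in Section \ref{sec:fbm}.

\smallskip
\noindent{\bf Notations:} We set $\NN=\{1,2,\dots\}$ and $\Gamma_L=\frac{2\pi}{L}\NN$. The force $f=-V'$ is written $f(x)=\sum_kf_ke^{ikx}$, with $k\in\frac{2\pi}{L}\ZZ$. Thus $f_0=0$, $f_{-k}=\overline{f_k}$, and $f_k$ decays faster than any power. We write $C$ for finite positive constants whose value may vary. Conditional variances of linear functionals of $B$ given $\cf_s$ are deterministic, because $B$ is Gaussian.

\section{Velocity in a weak potential}\label{sec:weak}

This section shows that the velocity is well defined and computes its leading term for small potentials.

\subsection{Definition and elementary properties}

The velocity is a rotation number, and the classical argument for circle maps applies to it.

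\begin{lemma}\label{lem:v}
The limit \eqref{eq:v} exists and does not depend on $X_0$. The map $v$ is continuous on $\cp_L$.
\end{lemma}

\begin{proof}
Let $X^x$ be the solution started at $x$. Since $X^x-B$ solves a scalar differential equation with Lipschitz coefficient, $X^x_t$ is increasing in $x$, and $X^{x+L}=X^x+L$. Therefore
\begin{equation}\label{eq:osc}
|X^x_t-x-X^0_t|\le L\qquad\text{for all }x\in\RR,\ t\ge0 .
\end{equation}
It is thus enough to consider $D_t=\mE X^0_t$, which satisfies $|D_t|\le t\|f\|_\infty$. Apply \eqref{eq:osc} to the shifted noise $B_{s+\cdot}-B_s$, with $x=X_s^0$. This gives $|D_{s+t}-D_s-D_t|\le L$. By Fekete's lemma, $D_t/t$ has a limit $v$, and $|v-D_t/t|\le L/t$. For fixed $t$, Gronwall's lemma shows that $D_t$ is continuous in $V$. So $v$ is a uniform limit of continuous functions.
\end{proof}

\subsection{A conditional variance estimate}

From here to the end of Section \ref{sec:char} we assume Hypothesis \ref{h1}. Together with the subadditivity of $\sqrt g$, it gives
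\begin{equation}\label{eq:basic}
t\le C(1+p(t))^{1/\eta},\qquad p(t)\le2g(t)\le C(1+t)^2,\qquad t\ge0.
\end{equation}

\begin{lemma}\label{lem:var}
Let $t_1>\dots>t_{n+1}$ and $u_j=t_j-t_{j+1}$. Let $m_1,\dots,m_n$ be real numbers with $\Lambda^{-1}\le|m_j|\le\Lambda$, and set
\[
S=\Var\Big(\sum_{j=1}^nm_j(B_{t_j}-B_{t_{j+1}})\,\Big|\,\cf_{t_{n+1}}\Big).
\]
Then $e^{-S/2}\le C\Lambda^C(1+u_1+\dots+u_n)^{-n-1}$, where $C$ depends only on $n$ and $g$.
\end{lemma}

\begin{proof}
Conditioning on the larger $\sigma$-field $\cf_{t_{j+1}}$ decreases the variance and removes the terms of index greater than $j$. By the triangle inequality and \eqref{eq:basic},
\[
\sqrt S\ge\Lambda^{-1}\sqrt{p(u_j)}-C\Lambda\sum_{l<j}(1+u_l).
\]
Using \eqref{eq:basic} again, we get $u_j\le C[\Lambda^2(1+\sqrt S+\sum_{l<j}u_l)]^{2/\eta}$. Induction on $j$ yields $1+\sum_ju_j\le C\Lambda^C(1+S)^C$. The claim follows, since $e^{-S/2}$ decays faster than any power of $1+S$.
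\end{proof}

\subsection{Third order expansion}

For non-zero reals with $k_1+k_2+k_3=0$, define
\[
J(k_1,k_2,k_3)=\int_0^\infty\!\!\int_0^\infty\exp\big(k_1k_2\,g(u)+k_2k_3\,g(w)+k_1k_3\,g(u+w)\big)\,du\,dw .
\]
The exponent equals $-\frac12\Var(\sum_jk_jB_{t_j})$, where $t_1-t_2=u$ and $t_2-t_3=w$. Hence Lemma~\ref{lem:var} shows that $J\le C\Lambda^C$ when $|k_1|,|k_3|\in[\Lambda^{-1},\Lambda]$. Note that $J$ is unchanged when $k_1$ and $k_3$ are exchanged, or when all signs are reversed. For $a,b>0$ we always write $c=a+b$, and we introduce the symmetric kernel
\begin{equation}\label{eq:K}
K(a,b)=ab\,J_1-ac\,J_2-bc\,J_3,
\end{equation}
where $J_1=J(a,-c,b)$, $J_2=J(a,b,-c)$ and $J_3=J(b,a,-c)$.

\begin{prop}\label{prop:exp}
For every $V\in\cp_L$, relation \eqref{eq:exp} holds with
\begin{equation}\label{eq:Q}
Q(V)=2\sum_{a,b\in\Gamma_L}K(a,b)\,\operatorname{Re}\big(f_af_b\overline{f_{a+b}}\big).
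\end{equation}
\end{prop}

\begin{proof}
\noindent\textit{Step 1: Expansion of the weight.}
Let $X$ solve \eqref{eq:sde} with potential $\ep V$, where $X_0$ is uniform on $[0,L]$ and independent of $B$. The path $Y=X-B$ satisfies $Y'=\ep f(X)$. So for $m\in\RR$,
\[
e^{imY_t}=e^{imX_0}+i\ep m\sum_kf_k\int_0^te^{ikB_s}e^{i(m+k)Y_s}ds .
\]
Insert this identity three times in $f(X_{t_1})=\sum_kf_ke^{ikB_{t_1}}e^{ikY_{t_1}}$. With $m_j=k_1+\dots+k_j$, we obtain $f(X_{t_1})=\sum_{n=1}^4\ep^{n-1}Z_n(t_1)$, where
\[
Z_n(t_1)=\sum_{k_1,\dots,k_n}\prod_{j\le n}f_{k_j}\prod_{j<n}(im_j)\int_{0<t_n<\dots<t_1}y_n\exp\Big(i\sum_{j\le n}k_jB_{t_j}\Big)\,dt_2\cdots dt_n .
\]
Here $y_n=e^{im_nX_0}$ for $n\le3$ and $y_4=e^{im_4Y_{t_4}}$, and there is no integral for $n=1$. All the series converge absolutely.

\noindent\textit{Step 2: The remainder.}
The integrand in $Z_4$ equals
\[
e^{im_4X_{t_4}}\exp\Big(i\sum_{j\le3}m_j(B_{t_j}-B_{t_{j+1}})\Big).
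\]
Condition on $X_0$ and $\cf_{t_4}$. The first factor is then known, so the expectation has modulus at most $e^{-S/2}$, with $S$ as in Lemma \ref{lem:var}. Because of the factor $m_1m_2m_3$, only terms with $|m_j|\ge2\pi/L$ for $j\le3$ contribute. For these, Lemma \ref{lem:var} bounds the integral of $e^{-S/2}$ by a polynomial in $|k_1|+|k_2|+|k_3|$. Hence $\sup_{t_1}|\mE Z_4(t_1)|<\infty$.

\noindent\textit{Step 3: The first three levels.}
For $n\le3$, averaging over $X_0$ leaves only the terms with $m_n=0$. Thus $\mE Z_1=f_0=0$, and
\[
\mE Z_2(t_1)=\sum_kik|f_k|^2\int_0^{t_1}e^{-k^2g(u)}du=0,
\]
because the summand is odd in $k$. If $m_3=0$, then $(im_1)(im_2)=k_1k_3$. By dominated convergence,
\[
\lim_{t_1\to\infty}\mE Z_3(t_1)=\sum_{k_1+k_2+k_3=0}f_{k_1}f_{k_2}f_{k_3}\,k_1k_3\,J(k_1,k_2,k_3).
\]
The triples with two positive entries are $(a,-c,b)$, $(a,b,-c)$ and $(-c,a,b)$, with $a,b\in\Gamma_L$. The other triples are their opposites. So the last sum is \eqref{eq:Q}. We conclude by writing $v(\ep V)=\lim_{t\to\infty}\frac{\ep}{t}\int_0^t\mE f(X_s)\,ds$.
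\end{proof}

\begin{lemma}\label{lem:K}
(i) The kernel $K$ is continuous on $(0,\infty)^2$, and $s\mapsto K(sa,sb)$ is real analytic on $(0,\infty)$.

\noindent (ii) The period $L$ is rectifying if and only if $K(a,b)\ne0$ for some $a,b\in\Gamma_L$. In that case $\{Q\ne0\}$ is open and dense in $\cp_L$.
\end{lemma}

\begin{proof}
Continuity follows from the domination in Lemma \ref{lem:var}. As a function of $s^2$, the quantity $J(sk_1,sk_2,sk_3)$ is the Laplace transform of a positive measure and is finite on $(0,\infty)$. It is therefore analytic.

For (ii), restrict $Q$ to forces with finitely many non-zero coefficients $f_k$, all real. Different unordered pairs $\{a,b\}$ give different monomials $f_af_bf_{a+b}$, and the equivalence follows. The form $Q$ is continuous since $K$ has polynomial growth on $\Gamma_L^2$. If $Q(V_1)\ne0$, then $Q$ is a non-zero polynomial on each line through $V_1$, which proves density.
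\end{proof}

\section{Characterization of Brownian motion}\label{sec:char}

We now study $K(a,b)$ when $b/a$ is large, and deduce that $K$ vanishes identically only if $g$ is linear on $[0,\infty)$.

\subsection{Preliminaries}

For $q>0$ set
\[
I(q)=\int_0^\infty e^{-qg(t)}dt,\qquad M(q)=\int_0^\infty t\,e^{-qg(t)}dt,\qquad A(q)=\frac{qM(q)}{I(q)} .
\]
By \eqref{eq:basic}, these functions are finite, positive and continuous. If $g(t)=T|t|$, then both $qI(q)$ and $A(q)$ equal the inverse temperature $1/T$.

\begin{lemma}\label{lem:IM}
We have $g(t)>0$ for $t>0$. If $H_0\in(0,1]$ exists, then
\[
I(q)=q^{-\frac1{2H_0}+o(1)},\qquad A(q)=q^{1-\frac1{2H_0}+o(1)}\qquad\text{as }q\to\infty .
\]
If $H_\infty\in(0,1)$ exists, then $I(q)=q^{-\frac1{2H_\infty}+o(1)}$ as $q\to0$.
\end{lemma}

\begin{proof}
If $g(t)=0$, then $g(nt)=0$ for all $n$ by subadditivity, which contradicts \eqref{eq:basic}. For small $\theta>0$ we have $t^{2H_0+\theta}\le g(t)\le t^{2H_0-\theta}$ on some interval $(0,t_\theta)$. The rest of the half-line contributes an exponentially small amount to $I(q)$ and $M(q)$ as $q\to\infty$. Integrating the two bounds and letting $\theta\to0$ gives the estimate for $I$, as well as $M(q)=q^{-1/H_0+o(1)}$. For $q\to0$ we use the corresponding bounds near infinity, and note that a bounded interval contributes $O(1)$.
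\end{proof}

It is convenient to write the three integrals in \eqref{eq:K} with a single integrand. Put
\begin{equation}\label{eq:Phi}
\Phi(s,t)=\tfrac12\Var(aB_s+bB_t-cB_0)=ac\,g(s)+bc\,g(t)-ab\,g(t-s).
\end{equation}
Then $J_1$, $J_2$ and $J_3$ are the integrals of $e^{-\Phi}$ over $\{s<0<t\}$, $\{0<t<s\}$ and $\{0<s<t\}$, respectively. The points $s,t,0$ carry the coefficients $a,b,-c$ and delimit two gaps. If one of these gaps has length $r$, and $k$ is the coefficient at its outer end, then
\begin{equation}\label{eq:gap}
2\Phi(s,t)\ge k^2p(r).
\end{equation}
For the right gap this follows by conditioning on the past at the middle point. For the left gap we also use that $(B_{-t})_{t\in\RR}$ has the same law as $B$.

\subsection{Separation of scales}

\begin{prop}\label{prop:scales}
Let $R=b/a$ tend to infinity in one of the following two ways:

\noindent (L) $b$ is fixed, $a\to0$, and $H:=H_\infty$ exists and lies in $(0,1)$;

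\noindent (S) $a$ is fixed, $b\to\infty$, and $H:=H_0$ exists and lies in $(0,1)$.

\noindent Then, with $\delta=a^2$ and $q=bc$,
\begin{equation}\label{eq:scales}
\frac{K(a,b)}{I(q)}=A(q)-\delta I(\delta)+o\big(A(q)+\delta I(\delta)\big).
\end{equation}
\end{prop}

\begin{proof}
Set $\beta=(b+c)/2$, $E=A(q)+\delta I(\delta)$ and $\zeta=R^{-1}+R^{1-1/H}$. Fix $\theta\in(0,1)$ and define two time scales by
\[
(\tau,U)=(R^{\theta},R^{1/H+\theta})\ \text{ in case (L)},\qquad(\tau,U)=(R^{-1/H+\theta},R^{\theta})\ \text{ in case (S)} .
\]
We write $x\lesssim y$ if $x\le R^{C\theta}y$ for all large $R$, with $C$ depending only on $H$. Since $H<1$, we can take $\theta$ so small that each of the finitely many quantities shown below to be $\lesssim\zeta$ tends to zero.

In case (L), $A(q)$ has a positive limit, and $\delta I(\delta)=R^{1/H-2+o(1)}$ by Lemma \ref{lem:IM}. Moreover $a\beta U\zeta\lesssim R^{1/H-2}+1$. In case (S), $\delta I(\delta)$ is a positive constant, $A(q)=R^{2-1/H+o(1)}$, and $a\beta U\zeta\lesssim1+R^{2-1/H}$. So in both cases, for large $R$,
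\begin{equation}\label{eq:size}
a\beta U\zeta\lesssim E,\qquad E\,I(q)\ge R^{-C}.
\end{equation}
Call a term \emph{negligible} if it is $O(R^{-N})$ for every $N$. By \eqref{eq:size}, such terms may be discarded, even after multiplication by a power of $R$.

\noindent\textit{Step 1: Localization.}
In case (L), the interval $[0,t]$ consists of gaps whose outer coefficient is $b$ or $-c$. Hence \eqref{eq:gap} and \eqref{eq:basic} give $t\le C(1+\Phi)^{1/\eta}$, and then $b^2g(t)\le C(1+\Phi)^C$. In case (S) all coefficients have modulus at least $a$, and in the same way $a^2g(s)\le C(1+\Phi)^C$. The triangle inequality gives $|a\sqrt{g(s)}-b\sqrt{g(t)}|\le\sqrt\Phi$. Thus in both cases, uniformly in $R\ge1$,
\[
\Psi(s,t):=\delta g(s)+qg(t)\le C(1+\Phi(s,t))^C .
\]
It follows that $e^{-\Phi}\le C_N(1+\Psi)^{-N}$ for every $N$.

On the set $\{|s|>U\text{ or }t>\tau\}$ we have $\Psi\ge R^{\theta'}$ for some $\theta'>0$. Indeed, beyond the threshold $R^\theta$ this follows from \eqref{eq:basic}. Beyond the other threshold, the definition of $H$ and the positivity of $g$ give $\Psi\ge R^{2H\theta+o(1)}$. Furthermore $\delta,q\ge R^{-2}/C$, so by \eqref{eq:basic} the integral of $(1+\Psi)^{-N_0}$ over the plane is at most $R^C$ for a fixed $N_0>2/\eta$. Consequently the integrals of $e^{-\Phi}$ and $e^{-\Psi}$ over $\{|s|>U\text{ or }t>\tau\}$ are negligible. For the same reason, so is $\int_\tau^\infty(1+t)e^{-qg(t)}dt$.

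\noindent\textit{Step 2: Increments of $g$.}
Let $\Delta_t(u)=g(u+t)-g(u)$ and $z=a\beta\Delta_t(u)$. We claim that
\begin{equation}\label{eq:z}
\sup\{|z|:\ 0\le u\le U,\ 0\le t\le\tau\}\lesssim\zeta .
\end{equation}
We argue as in the proof of Marchaud's inequality. The difference $\Delta_{2t}(u)-2\Delta_t(u)$ is the covariance of $B_t$ and $B_{u+2t}-B_{u+t}$, so its modulus is at most $2g(t)$. Therefore
\begin{equation}\label{eq:double}
|\Delta_t(u)|\le g(t)+\tfrac12|\Delta_{2t}(u)| .
\end{equation}
Put $\bar g(r)=\max_{[0,r]}g$. The definition of $H$, combined with \eqref{eq:basic} for $r\ge1$ in case (S), shows that
\begin{equation}\label{eq:gbar}
b^2\bar g(r)\lesssim(r/\tau)^{2H}\qquad\text{uniformly in }\tau\le r\le3U .
\end{equation}
Choose $n$ with $R^{1/H}\le2^n<2R^{1/H}$, and recall that $U/\tau=R^{1/H}$. Iterating \eqref{eq:double} $n$ times, we get for $u\le U$ and $t\le\tau$
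\[
b^2|\Delta_t(u)|\le\sum_{j=0}^{n-1}2^{-j}b^2\bar g(2^j\tau)+2^{-n}b^2\bar g(3U)\lesssim\sum_{j=0}^n2^{(2H-1)j}\lesssim1+R^{2-1/H}.
\]
Since $a\beta\le2b^2/R$, this proves \eqref{eq:z}. Relation \eqref{eq:gbar} also gives
\begin{equation}\label{eq:small}
ac\,\bar g(\tau)\lesssim R^{-1},\qquad\text{so that}\qquad ac\,\bar g(\tau)\to0 .
\end{equation}

\noindent\textit{Step 3: Cancellation between $J_1$ and $J_2$.}
Substitute $s=-u$ in $J_1$ and $s=u+t$ in $J_2$, and let $m=\frac12(g(u)+g(u+t))$. Since $ab=a\beta-\delta/2$ and $ac=a\beta+\delta/2$, the two exponents are $-qg(t)-\delta m+z$ and $-qg(t)-\delta m-z$. Hence
\begin{equation}\label{eq:cancel}
ab\,J_1-ac\,J_2=\int_0^\infty\!\!\int_0^\infty e^{-qg(t)-\delta m}\big(2a\beta\sinh z-\delta\cosh z\big)\,du\,dt .
\end{equation}
By Step 1 we may restrict this integral to the rectangle $\{u\le U,\ t\le\tau\}$, on which $z\to0$ uniformly. Let $w=\delta\Delta_t(u)/2=az/(2\beta)$. On the rectangle,
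\begin{align*}
2a\beta\sinh z&=4\beta^2\sinh w+O(a\beta|z|^3),\\
2e^{-\delta m}\sinh w&=e^{-\delta g(u)}-e^{-\delta g(u+t)},\\
e^{-\delta m}\cosh z&=(1+o(1))\,e^{-\delta g(u)} .
\end{align*}
By \eqref{eq:z} and \eqref{eq:size}, the error in the first line contributes at most
\[
Ca\beta U\,\sup|z|^3\,I(q)\lesssim\zeta^2E\,I(q),
\]
which is $o(E\,I(q))$. The remaining terms can be integrated over the whole quadrant again, by Step 1. The integral in $u$ of the second line telescopes to $\int_0^te^{-\delta g(u)}du$. This is at most $t$ for all $t$, and it equals $(1+o(1))t$ uniformly in $t\le\tau$ by \eqref{eq:small}. Since $\beta^2/q\to1$, we obtain
\[
ab\,J_1-ac\,J_2=2qM(q)-\delta I(\delta)I(q)+o(E\,I(q)).
\]

\noindent\textit{Step 4: The term $J_3$.}
For $0<s<t\le\tau$, relations \eqref{eq:Phi} and \eqref{eq:small} give $\Phi=qg(t)+o(1)$. With Step 1, this yields $bc\,J_3=qM(q)+o(E\,I(q))$. Subtracting this from the result of Step 3 and dividing by $I(q)$, we arrive at \eqref{eq:scales}.
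\end{proof}

\subsection{The rigidity argument}

\begin{proof}[Proof of Theorem \ref{thm:char}]
If $B=\sqrt{2T}\,W$, then $T>0$ by Hypothesis \ref{h1}. The process $X$ modulo $L$ has an invariant density proportional to $e^{-V/T}$, under which $V'$ has mean zero. So (i) implies (ii). By \eqref{eq:exp}, (ii) implies that no period is rectifying, and hence (iii). We now assume (iii).

\noindent\textit{Step 1: The kernel vanishes.}
Fix $m,n\in\NN$. By Lemma \ref{lem:K}, the analytic function $s\mapsto K(sm,sn)$ vanishes at $s=2\pi/L$ whenever $L$ is not rectifying. By (iii) it vanishes identically. The rays of rational slope are dense and $K$ is continuous, so $K\equiv0$.

\noindent\textit{Step 2: Identification of $I$ and $M$.}
Apply Proposition \ref{prop:scales} in case (L). Since $K\equiv0$ and $bc\to b^2$, we find
\[
\lim_{\delta\to0}\delta I(\delta)=A(b^2)\qquad\text{for every }b>0 .
\]
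The left side does not depend on $b$, so $A$ is equal to a constant $\kappa\in(0,\infty)$. Lemma \ref{lem:IM} then forces $H_0=\frac12$. We may therefore apply Proposition \ref{prop:scales} in case (S), which gives $\delta I(\delta)=\kappa$ for every $\delta>0$. Altogether,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-qg(t)}dt=\frac\kappa q,\qquad\int_0^\infty t\,e^{-qg(t)}dt=\frac{\kappa^2}{q^2},\qquad q>0 .
\end{equation}

\noindent\textit{Step 3: Rearrangement.}
By \eqref{eq:laplace} and uniqueness of Laplace transforms, $g$ maps the measures $dt$ and $t\,dt$ on $[0,\infty)$ to $\kappa\,dy$ and $\kappa^2y\,dy$. So for $y>0$, the set $S_y=\{t\ge0:\ g(t)\le y\}$ has the same length and the same first moment as $[0,\kappa y]$. In particular,
\[
\int_0^\infty\big(\mathbf 1_{S_y}(t)-\mathbf 1_{[0,\kappa y]}(t)\big)(t-\kappa y)\,dt=0 .
\]
The integrand is non-negative, so $S_y=[0,\kappa y]$ up to a null set. As $g$ is continuous, $g(\kappa y)=y$. Thus $\mE(B_t^2)=2|t|/\kappa$, which is (i).
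\end{proof}

\subsection{Noises without exceptional periods}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:K} we must find $a,b\in\Gamma_L$ with $K(a,b)\ne0$.

\noindent\textit{Step 1: Case (i).}
Fix $a\in\Gamma_L$ and let $b\to\infty$ in $\Gamma_L$. By Lemma \ref{lem:IM}, $A(q)$ tends to $0$ if $H_0<\frac12$ and to $\infty$ if $H_0>\frac12$. By \eqref{eq:scales}, $K(a,b)$ eventually has the sign of $H_0-\frac12$.

\noindent\textit{Step 2: Case (ii) with $T>0$.}
Write $g(t)=T|t|+g_1(t)$ and $\sigma^2=\frac12\mE(\xi_0^2)>0$. Then $0\le g_1(t)\le\sigma^2t^2$, and $g_1(t)\sim\sigma^2t^2$ as $t\to0$. In particular $H_0=\frac12$. After the substitution $t\mapsto t/q$, dominated convergence gives $qI(q)\to1/T$ and $q^2M(q)\to1/T^2$ as $q\to\infty$. So $A(q)\to1/T$. On the other hand $\delta I(\delta)<1/T$ for every $\delta>0$, since $g_1\not\equiv0$. By \eqref{eq:scales}, $K(a,b)>0$ for fixed $a$ and large $b$.

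\noindent\textit{Step 3: Case (ii) with $T=0$.}
Take $a=b\to\infty$. Then $J_2=J_3$ and $K(a,a)=a^2J_1-4a^2J_2$. Here $\Phi=a^2\varphi$ with $\varphi(s,t)=\frac12\Var(B_s+B_t)$, and $a^2\varphi(s/a,t/a)\to\sigma^2(s+t)^2$. By Fatou's lemma,
\[
\liminf_{a\to\infty}a^2J_1\ge\iint_{s<0<t}e^{-\sigma^2(s+t)^2}ds\,dt=\infty .
\]
It remains to show that $a^2J_2$ is bounded for $a\ge1$. This follows from the estimate
\[
\varphi(s,t)\ge C^{-1}\min(s^2,s^\eta),\qquad0\le t\le s .
\]
For small $s$ the estimate holds because $B_s+B_t=(s+t)\xi_0+o(s)$ in $L^2$. For large $s$ it follows from \eqref{eq:gap}. In between, by compactness, we only need $\varphi(s,t)>0$. For $t=s$ this is Lemma \ref{lem:IM}. If $\varphi(s,t)=0$ with $t<s$, then $B_{r+s}-B_{r+t}=-2(B_{r+t}-B_r)$ almost surely for each $r$. Hence $\cf_{r+s}=\cf_{r+t}$ up to null sets for all $r$. This gives $p\equiv0$, contrary to Hypothesis~\ref{h1}.
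\end{proof}

\section{Potentials of arbitrary height}\label{sec:gen}

In this section Hypothesis \ref{h3} is in force. We show that the velocity is analytic along lines of trigonometric polynomials and deduce Theorem \ref{thm:generic}.

\subsection{A random walk inside the noise}

Fix a smooth function $\psi\ge0$ with compact support in $(0,1)$ and $\int\psi=1$. Set $\psi_n=\psi(\cdot-n)$ for $n\in\ZZ$.

\begin{lemma}\label{lem:dec}
There is $\sigma>0$ such that $B$ has the law of
\begin{equation}\label{eq:dec}
\bar B_t+\sum_{n\in\ZZ}G_n\int_0^t\psi_n(s)\,ds,
\end{equation}
where the $G_n$ are independent $\mathcal N(0,\sigma^2)$ variables and $\bar B$ is a continuous centered Gaussian process independent of them. In particular, Hypothesis \ref{h1} holds.
\end{lemma}

\begin{proof}
The $\psi_n$ have disjoint supports, so they are orthogonal in the Sobolev space of integer order $N$, where they all have the same norm. By duality and Hypothesis \ref{h3}, every compactly supported step function $h$ satisfies $\sum_n(\int h\psi_n)^2\le C\Var(\int h\,dB)$. With $\sigma^2=1/C$, the quadratic form
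\[
h\mapsto\Var\Big(\int h\,dB\Big)-\sigma^2\sum_n\Big(\int h\psi_n\Big)^2
\]
is non-negative. It defines a centered Gaussian process $\bar B$ for which \eqref{eq:dec} has the covariance of $B$. The process \eqref{eq:dec} therefore has a continuous modification. The series is continuous, so $\bar B$ has one as well. Finally, conditioning on $\bar B$ and $(G_n)_{n<0}$ shows that $p(t)\ge\sigma^2\lfloor t\rfloor$.
\end{proof}

\subsection{Analyticity and genericity}

\begin{prop}\label{prop:an}
If $V,\tilde V\in\cp_L$ are trigonometric polynomials, then $z\mapsto v(V+z\tilde V)$ is real analytic on $\RR$.
\end{prop}

\begin{proof}
It suffices to work near $z=0$. Put $f^z=-V'-z\tilde V'$.

\noindent\textit{Step 1: The one-step kernel.}
Let $\gamma:[0,1]\to\RR$ be continuous with $\gamma_0=0$. For $x\in\RR$, let $\Theta(x,w,z)$ be the value at time $1$ of the solution of
\[
x_t=x+\int_0^tf^z(x_s)\,ds+\gamma_t+w\int_0^t\psi(s)\,ds .
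\]
All constants below are independent of $\gamma$, $x$ and $y$. For real $w$ and $z\in[-1,1]$,
\begin{equation}\label{eq:Theta}
|\Theta-x-\gamma_1-w|\le C,\qquad\partial_w\Theta=\int_0^1\psi(s)\,e^{\int_s^1(f^z)'(x_r)dr}ds\in[C^{-1},C].
\end{equation}
So for $y\in\RR$ the equation $\Theta=y$ has a unique real solution $w(x,y,z)$. If $\phi$ denotes the $\mathcal N(0,\sigma^2)$ density, then $\Theta(x,G_0,z)$ has the density
\[
\pi_z(x,y)=\frac{\phi(w(x,y,z))}{\partial_w\Theta(x,w(x,y,z),z)} .
\]

The function $f^z$ is entire. It is bounded, together with its derivative, on the strip $|\operatorname{Im}x|\le1$, uniformly in $|z|\le1$. Compare the solution for complex $(w,z)$ with the real solution for $(\operatorname{Re}w,0)$. Gronwall's lemma gives $r_0>0$ such that, for $|\operatorname{Im}w|<r_0$ and $|z|<r_0$, the two stay within distance $1$ on $[0,1]$. Thus $\Theta$ is holomorphic in $(w,z)$ on this domain.

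On the polydisc of radius $r_0$ centered at $(w(x,y,0),0)$, the function $\Theta-y$ is bounded by $C$. At the center it vanishes and has $w$-derivative at least $C^{-1}$. By Cauchy's estimates and Rouch\'e's theorem there is $r_1>0$, independent of $\gamma,x,y$, such that $w(x,y,\cdot)$ extends holomorphically to $|z|<r_1$. The extension stays within $r_0$ of $w(x,y,0)$, and $|\partial_w\Theta|\ge(2C)^{-1}$ along it. Hence $\pi_z(x,y)$ is holomorphic for $|z|<r_1$, and by \eqref{eq:Theta},
\begin{equation}\label{eq:pi}
|\pi_z(x,y)|\le Ce^{-(y-x-\gamma_1)^2/C},\qquad\pi_0(x,y)\ge C^{-1}\ \text{ if }\ |y-x-\gamma_1|\le L .
\end{equation}
The identities $\int\pi_z(x,y)\,dy=1$ and $\pi_z(x+L,y+L)=\pi_z(x,y)$ extend to complex $z$.

\noindent\textit{Step 2: Uniform contraction.}
The kernel $\pi_z$ induces an operator $P^\gamma_z$ on complex measures on $\RR/L\ZZ$, which preserves total mass. We use the total variation norm. The lower bound in \eqref{eq:pi} is Doeblin's condition, so there is $\varrho>0$ such that $\|\mu P_0^\gamma\|\le(1-2\varrho)\|\mu\|$ when $\mu$ has mass zero. The upper bound and Cauchy's estimates give $\|P^\gamma_z-P^\gamma_0\|\le C|z|$ for $|z|\le r_1/2$. Let $\ell$ be the uniform probability measure. For some $r_2>0$, all $|z|<r_2$ and all $\mu$ of mass one, we get
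\[
\|\mu P_z^\gamma-\ell\|\le\|(\mu-\ell)P_z^\gamma\|+\|\ell P_z^\gamma-\ell\|\le(1-\varrho)\|\mu-\ell\|+C .
\]
Therefore the measures $\mu_n^z=\ell P_z^{\gamma^0}\cdots P_z^{\gamma^{n-1}}$ are bounded, uniformly in $n$, in $|z|<r_2$ and in the paths $\gamma^0,\gamma^1,\dots$. They are holomorphic in $z$.

\noindent\textit{Step 3: Passage to the limit.}
Realize $B$ as in \eqref{eq:dec}, take $X_0$ uniform on $[0,L]$ and independent of the rest, and put $\gamma^n_t=\bar B_{n+t}-\bar B_n$. For real $z$, conditionally on $\bar B$, the sequence $(X_n)_{n\ge0}$ is a Markov chain. Its $n$-th transition density $\pi^n_z$ is the one built from $\gamma^n$. Hence
\[
\mE\big[X_{n+1}-X_n-\gamma_1^n\,\big|\,\bar B\big]=\int\mu_n^z(dx)\int_\RR(y-x-\gamma_1^n)\,\pi_z^n(x,y)\,dy .
\]
By \eqref{eq:pi} and Step 2, the right side is holomorphic on $|z|<r_2$ and bounded by a deterministic constant independent of $n$. Since $\bar B$ is centered, the functions $\frac1n\mE(X_n-X_0)$ have uniformly bounded holomorphic extensions to this disc. For real $z$ they converge to $v(V+z\tilde V)$. Vitali's theorem shows that the limit is analytic.
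\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Openness follows from Lemma \ref{lem:v}. Since $L$ is rectifying, \eqref{eq:exp} and the density of trigonometric polynomials provide a trigonometric polynomial $V_1$ with $v(V_1)\ne0$. Let $V_0$ be any trigonometric polynomial. The function $z\mapsto v(V_0+z(V_1-V_0))$ is analytic and does not vanish at $z=1$. It is therefore non-zero for all small $z\ne0$. So the closure of $\{v\ne0\}$ contains every trigonometric polynomial, and equals $\cp_L$.
\end{proof}

\section{Fractional Brownian motion}\label{sec:fbm}

For fBm, self-similarity reduces $K(1,1)$ to a single integral, whose sign we determine by convexity. Let $\nu=2H\in(0,2)$, and for $y\in[0,\frac12]$ define the positive functions
\[
F_1(y)=2y^\nu+2(1-y)^\nu-1,\qquad F_2(y)=2\Big(\frac y2\Big)^\nu+2\Big(1-\frac{3y}2\Big)^\nu-(1-2y)^\nu .
\]
The constant in Theorem \ref{thm:fbm} is
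\begin{equation}\label{eq:kappa}
\kappa_H=2^{1/H-1}\,\Gamma\Big(1+\frac1H\Big)\int_0^{1/2}\big(F_1(y)^{-1/H}-F_2(y)^{-1/H}\big)\,dy .
\end{equation}

\begin{lemma}\label{lem:sign}
We have $\kappa_H>0$ for $H>\frac12$ and $\kappa_H<0$ for $H<\frac12$.
\end{lemma}

\begin{proof}
\noindent\textit{Step 1: Convexity.}
Let $D=F_2-F_1$. Then $D(0)=0$ and $D(\frac12)=(2^{1-\nu}-1)^2$. On $(0,\frac12)$,
\[
\frac{D''(y)}{\nu(\nu-1)}=(2^{1-\nu}-2)y^{\nu-2}+\frac92\Big(1-\frac{3y}2\Big)^{\nu-2}-4(1-2y)^{\nu-2}-2(1-y)^{\nu-2}.
\]
The first term is negative. The function $x\mapsto x^{\nu-2}$ is convex and decreasing, and $1-\frac{3y}2$ is the midpoint of $1-2y$ and $1-y$. So the sum of the other three terms is at most
\[
-\tfrac74(1-2y)^{\nu-2}+\tfrac14(1-y)^{\nu-2}<0 .
\]
Thus $D$ is concave for $\nu>1$ and convex for $\nu<1$.

\noindent\textit{Step 2: Case $H>\frac12$.}
By concavity and the boundary values, $D>0$ on $(0,\frac12]$. Hence the integrand in \eqref{eq:kappa} is positive.

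\noindent\textit{Step 3: Case $H<\frac12$.}
Direct integration gives
\[
(\nu+1)\int_0^{1/2}D(y)\,dy=\frac23(4^{-\nu}-1)+\frac\nu2 .
\]
The right side is strictly convex in $\nu$ and vanishes at $\nu=0$ and $\nu=1$. So $\int_0^{1/2}D<0$. As $D$ is convex and $D(0)=0$, there is $y_*$ such that $D\le0$ on $[0,y_*]$ and $D\ge0$ on $[y_*,\frac12]$. For $\nu<1$ the function $F_1$ increases on $[0,\frac12]$, so the weight $\omega=H^{-1}F_1^{-1/H-1}$ decreases. By convexity of $x\mapsto x^{-1/H}$,
\[
F_1(y)^{-1/H}-F_2(y)^{-1/H}\le\omega(y)D(y)\le\omega(y_*)D(y).
\]
Integrating this inequality, we get $\kappa_H<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fbm}]
First take $\lambda=1$, so that $g(t)=\frac12|t|^\nu$. For $a=b=1$ we have $J_2=J_3$ and $2\Phi(s,t)=2|s|^\nu+2t^\nu-|t-s|^\nu$. In $J_1$ substitute $(s,t)=\rho\,(y-1,y)$. The Jacobian is $\rho$, and $2\Phi=\rho^\nu F_1(y)$; by symmetry we may restrict to $y\in(0,\frac12)$ and double the result. In $J_2$ substitute $(s,t)=\rho\,(1-\frac{3y}2,\frac y2)$ with $y\in(0,\frac12)$. The Jacobian is $\rho/2$, and $2\Phi=\rho^\nu F_2(y)$. For $F>0$,
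\[
\int_0^\infty\rho\,e^{-\rho^\nu F/2}d\rho=2^{1/H-1}\,\Gamma\Big(1+\frac1H\Big)F^{-1/H}.
\]
Therefore $K(1,1)=J_1-4J_2=2\kappa_H$.

The force is $f(x)=\cos x+2\alpha\cos2x$, so $f_1=\frac12$ and $f_2=\alpha$. Only $a=b=1$ contributes to \eqref{eq:Q}, and $Q(V)=\alpha\kappa_H$.

Write $v_\lambda$ for the velocity when the noise is $\lambda B^H$. This process has the law of $(B^H_{\lambda^{1/H}t})_{t\in\RR}$, so a change of time in \eqref{eq:sde} gives
\[
v_\lambda(V)=\lambda^{1/H}\,v_1(\lambda^{-1/H}V).
\]
The expansion now follows from Proposition \ref{prop:exp}, and the sign from Lemma \ref{lem:sign}. For $H>\frac12$ the spectral density of the noise is a positive multiple of $|\omega|^{1-2H}$, so Hypothesis \ref{h3} holds. By Proposition \ref{prop:an}, $\ep\mapsto v_1(\ep V)$ is analytic. For $\alpha\ne0$ it is not identically zero, and its zeros are thus isolated.
\end{proof}

\end{document}
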